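\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ctn}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CTP}{\operatorname{CTP}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Div}{\Sel^{2^\infty}_{\mathrm{div}}}
\newcommand{\Tam}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sbb}{\mathsf{b}}

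\begin{document}
\title{Selmer coranks of quadratic twists by smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be any elliptic curve and let $A>2+\sqrt3$. We prove that half of the twists of $E$ by $y$-smooth integers of magnitude at most $H$ have $2^\infty$-Selmer corank $0$ and half have corank $1$, uniformly for $(\log H)^A\le y\le H$. The case $y=H$ is a theorem of Smith.

At the other end of the range the family has fewer than $H^{0.733}$ members. It is then smaller than the conjectured number of all twists of rank two up to height $H$.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/\QQ$ be an elliptic curve $Y^2=f(X)$. For a nonzero integer $d$, write $E^d$ for the twist $dY^2=f(X)$ and $r_{2^\infty}(E^d)$ for the corank of its $2^\infty$-Selmer group.

Goldfeld \cite{Gold79} conjectured that the analytic ranks $0$ and $1$ each occur for half of all $d$. Smith proved the corresponding statement for $r_{2^\infty}$, first under conditions on the $2$-isogenies of $E$ \cite{Smi22a,Smi22b} and then for every $E/\QQ$ \cite[Theorem 1.1]{Smi25}. We show that it remains true in far thinner families. Take $\mathscr D(H,y)$ to be the set of nonzero integers $d$ with $|d|\le H$ that are \emph{$y$-smooth}, meaning that no prime factor of $d$ exceeds $y$.

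\begin{thm}\label{thm:main}
Fix an elliptic curve $E/\QQ$ and a real number $A>2+\sqrt3$. Then, uniformly for $(\log H)^A\le y\le H$,
\[
\lim_{H\to\infty}\frac{\#\{d\in\mathscr D(H,y):\ r_{2^\infty}(E^d)=r\}}{\#\mathscr D(H,y)}
=\begin{cases}1/2&\text{if } r=0\text{ or }r=1,\\ 0&\text{if } r\ge2.\end{cases}
\]
It suffices to assume $A>\frac12(3+\sqrt5)$ if $E[2]$ is rational, and $A>2$ if the generalized Riemann hypothesis holds.
\end{thm}

Smith's theorem is the case $y=H$. It implies Theorem \ref{thm:main} when $\log H/\log y$ is bounded, since $\mathscr D(H,y)$ then has positive density. For the curves treated in \cite{Smi22a}, the proportion of twists of corank at least $2$ is shown there to be at most $\exp(-c(\log\log\log H)^{1/2})$, which allows $\log H/\log y$ to grow very slowly.

By contrast, $\#\mathscr D(H,(\log H)^A)=H^{1-1/A+o(1)}$. The number of $|d|\le H$ for which $E^d$ has rank at least $2$ is expected to be $H^{3/4+o(1)}$ \cite{CKRS02,PPVW19}. So for $2+\sqrt3<A<4$, Theorem \ref{thm:main} would not follow from Smith's theorem even with its conjecturally best error term.

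OpenAI \cite{OAI26} has announced the $2$-converse theorem: a curve over $\QQ$ with $r_{2^\infty}\le1$ has analytic rank and Mordell--Weil rank equal to $r_{2^\infty}$. Burungale and Tian \cite{BT26} give another proof in corank $0$. With Smith's theorem, the converse settles Goldfeld's conjecture in the full family. It applies equally well to ours.

\begin{cor}
In the range of Theorem \ref{thm:main}, $100\%$ of the twists by $d\in\mathscr D(H,y)$ with root number $+1$ have Mordell--Weil rank $0$, and $100\%$ of the others have rank at most $1$. Granting the $2$-converse of \cite{OAI26}, the analytic ranks $0$ and $1$ each occur for $50\%$ of $d\in\mathscr D(H,y)$.
\end{cor}
\begin{proof}
The corank bounds the Mordell--Weil rank, and $(-1)^{r_{2^\infty}}$ is the root number \cite{Mon96}.
\end{proof}

\begin{rmk}
We expect the same distribution among squarefree $d$ whenever $y\to\infty$, and we do not prove this. Our method needs most quadratic characters of conductor about $H$ to oscillate on the primes up to $y$. For $y$ much smaller than $(\log H)^2$, we do not know how to obtain this even from the generalized Riemann hypothesis.
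\end{rmk}

\subsection{Twists with many prime factors}
Smith controls the $2^k$-Selmer group by varying a few prime factors of $d$ while holding fixed their symbols with all the other prime factors. If $d$ has $W$ prime factors, this confines each varying prime to a set of density $e^{-cW}$. For $y=(\log H)^A$ we have $W=y^{1/A+o(1)}$, so there is usually no second prime in that set.

We instead vary $k+2$ large composite divisors of $d$, and we keep track of only two Selmer elements at a time. This costs a factor $e^{O(W)}$, while the Cassels--Tate pairing of the two elements cancels with a saving of $e^{-cW\log W}$ (Theorem \ref{thm:CT}). We cannot afford to fix the whole $2$-Selmer group. So, in place of a Markov chain for the $2^k$-Selmer ranks, we prove a recursion for a first moment. The average number of suitably generic $2^k$-Selmer elements is $O(2^k)$, whereas corank $2$ would produce about $4^k$ of them.

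We do not use the distribution theorems of \cite{Smi22a,Smi22b,Smi25}, but we take several ideas from those papers. These are ramification subspaces, the normalization by Tamagawa ratios, the shape of a controllable pair, governing cocycles over multiquadratic fields, and the isogeny trick below. Linked indices go back to Heath-Brown \cite{HB94}. Our count of biased characters combines the Hal\'asz--Montgomery method \cite{Mont71} with Linnik's device of raising a sum over primes to a power \cite{Lin42}; compare Harper's work on smooth numbers \cite{Har12}. The repeated use of Cauchy--Schwarz follows Babai, Nisan and Szegedy \cite{BNS92}. A related trilinear estimate for R\'edei symbols is due to Koymans and Smith \cite{KS24}.

\subsection{Walking through the isogeny class}
Take $\mathscr I$ to be the finite set of curves joined to $E$ by a $\QQ$-isogeny of $2$-power degree. For squarefree $d$, put
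\[
\Delta_E(d)=\max_{E'\in\mathscr I}\ \sum_{p\mid d}\big(\dim E'(\QQ_p)[2]-\dim E(\QQ_p)[2]\big),
\]
where $p$ runs over odd primes of good reduction. Write $\Div E^d$ for the maximal divisible subgroup of the $2^\infty$-Selmer group. Densities below are relative to $\mathscr D(H,y)$, uniformly in the range of Theorem \ref{thm:main}.

\begin{thm}\label{thm:pre}
There is $C>0$ such that, for all $B,B'\ge0$, the following holds for all squarefree $d$ outside a set of upper density at most $C2^{-B}$. If $\Delta_E(d)\le B'$ and $r_{2^\infty}(E^d)\ge2$, then there is a $\QQ$-isogeny $\varphi:E\to E_0$ of degree $2$ that kills $(\Div E^d)[2]$ and satisfies $\Delta_{E_0}(d)\le\Delta_E(d)+B$.
\end{thm}

The first paragraph of the next proof is a form of the trick in \cite[Section 1.2]{Smi25}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell=\#\mathscr I$, and apply Theorem \ref{thm:pre} to each curve of $\mathscr I$ with $B'=\ell B$. Suppose that a squarefree $d$ avoids the exceptional sets and gives corank $r\ge2$. Starting from a curve with $\Delta(d)=0$, we obtain $\ell$ successive $2$-isogenies, each killing the $2$-torsion of the divisible Selmer group of its source. Such an isogeny is surjective on divisible Selmer groups with kernel of order at least $2^r$, so its dual is injective on them. Hence no isogeny in the chain is dual to its predecessor, and all composites have cyclic kernel. Some curve occurs twice in the chain, which contradicts $\operatorname{End}_\QQ E=\Z$.

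As $B$ is arbitrary, the squarefree $d$ of corank at least $2$ have density $0$. By \eqref{eq:local} below, the multiples of $m$ form a proportion $O(m^{-\alpha})$ of $\mathscr D(H,y)$, where $\alpha-\frac12\gg1$. Summing over square factors removes the word squarefree.

By \cite{Mon96}, it remains to show that root numbers equidistribute. Let $N$ be the conductor of $E$. Write $d=d_0n$, where $d_0$ is composed of primes dividing $2N$ and $n>0$ is prime to $2N$. The root number of $E^d$ is $\left(\frac{-1}{n}\right)$ times a function of the square classes of $d$ at the primes dividing $2N$. It therefore changes sign when $(d_0,\,n\bmod 8N)$ is replaced by $(-d_0,\,-n\bmod 8N)$. Smooth numbers equidistribute in the reduced classes to a fixed modulus \cite{Gra93}, and \eqref{eq:local} disposes of large $|d_0|$.
\end{proof}

\subsection{Outline of the paper}
Section \ref{sec:analytic} collects the analytic tools, and Section \ref{sec:algebra} the algebra of ramification. In Section \ref{sec:moments} we bound the moments of $2$-Selmer groups of smooth twists. Section \ref{sec:CT} proves cancellation in the Cassels--Tate pairing. These results are combined in Section \ref{sec:end} to prove Theorem \ref{thm:pre}.

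\section{General results on smooth numbers and quadratic characters}\label{sec:analytic}

Throughout, $H\to\infty$ and all estimates are uniform in $y$. Implied constants may depend on $E$, $A$ and other parameters that have been fixed. We write out the case $A>2+\sqrt3$; Remark \ref{rmk:variants} gives the changes for the other two cases. Put
\[
\alpha_0=\sqrt3-1,\qquad \lambda=\sqrt3+1,\qquad\text{so that}\qquad \lambda\alpha_0=2,\quad \lambda(1-\alpha_0)=\alpha_0 .
\]
The hypothesis on $A$ says that $1-1/A>\alpha_0$.

\begin{notat}\label{notat:fields}
For $E'\in\mathscr I$, a class in $H^1(G_\QQ,E'[2])$ that vanishes on all procyclic subgroups is zero. Indeed, it is inflated from $\Gal(\QQ(E'[2])/\QQ)$, whose Sylow $2$-subgroups are cyclic. So we may fix a finite set of places $\Sigma$, containing $2$, $\infty$ and the bad primes, such that no nonzero class in $H^1(G_\QQ,E[2])$ is both unramified outside $\Sigma$ and trivial at every place of $\Sigma$.

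Let $L=\QQ(E[2])$, let $L'$ be the compositum of the fields $\QQ(E'[4])$ for $E'\in\mathscr I$, and let $L^*$ be the compositum of the quadratic extensions of $L'$ unramified outside $\Sigma$. Fix a finite set $\Gamma_0\subset G_\QQ$ mapping onto $\Gal(L^*/\QQ)$.

For each prime $p\notin\Sigma$, fix a place of $\overline\QQ$ above $p$, with decomposition group $G_p$, Frobenius element $\sigma_p$ and tame inertia generator $\tau_p$. We arrange that the image of $\sigma_p$ in $\Gal(L^*/\QQ)$ depends only on its conjugacy class. If $\sigma_q$ fixes a number field unramified at $q$, then $\fq$ denotes the resulting prime of degree one.
\end{notat}

\subsection{A weighted average}
Let $\Psi(x,y)$ count the positive $y$-smooth integers up to $x$, and let $\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}$. Take $\alpha>0$ to minimize $H^\alpha\zeta(\alpha,y)$, and put
\[
u=\frac{\log H}{\log y},\qquad W=\sum_{p\le y}p^{-\alpha}.
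\]
The saddle point estimates of Hildebrand and Tenenbaum \cite{HT86} give
\begin{equation}\label{eq:HT}
y^{1-\alpha}\asymp u\log 2u,\qquad W\asymp u+\log\log y,\qquad
\Psi(H,y)\asymp\frac{H^\alpha\zeta(\alpha,y)}{\sqrt{\log H\log y}} .
\end{equation}
Thus $\alpha\ge1-1/A-o(1)$, and each of $\log H$, $y^{1-\alpha}$ and $\zeta(\alpha,y)$ is at most $e^{O(W)}$. We use Rankin's bound $\Psi(x,y)\le x^\alpha\zeta(\alpha,y)$ and its refinement
\begin{equation}\label{eq:local}
\Psi(x,y)\ll(x/H)^\alpha\,\Psi(H,y)\qquad(x\le H^2).
\end{equation}
For $x\le H$ this is \cite[Th\'eor\`eme 2.4]{BT05a}. For $x>H$ it follows from \eqref{eq:HT} at height $x$ and the minimizing property of the saddle point. Finally, the Tur\'an--Kubilius inequality of \cite{BT05b} gives, for every set $\mathscr P$ of primes up to $y$,
\begin{equation}\label{eq:TK}
\sum_{\substack{n\le H\\ n\ y\text{-smooth}}}\Big(\#\{p\in\mathscr P: p\mid n\}-\sum_{p\in\mathscr P}p^{-\alpha}\Big)^2\ll W\,\Psi(H,y).
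\end{equation}

\begin{defn}
For $0\le\beta\le1$, let $y_\beta$ be the largest $x\le y$ with $\sum_{p<x}p^{-\alpha}\le\beta W$. Fix a positive multiple $J$ of $3$. The points $y_{i/J}$ cut the primes up to $y$ into $J$ \emph{intervals}, and $y_{1/3},y_{2/3}$ cut them into three \emph{thirds}.

A positive squarefree $y$-smooth integer $n$ prime to $\Sigma$ is \emph{typical} if the difference inside \eqref{eq:TK} has magnitude at most $W^{2/3}$ whenever $\mathscr P$ is the set of $p\le y_{i/J}$ with a given Frobenius class in $\Gal(L^*/\QQ)$.
\end{defn}

By \eqref{eq:TK}, only $o(\Psi(H,y))$ such integers $n\le H$ fail to be typical. By the Chebotarev theorem, a typical $n$ has $(\delta_C+o(1))W/J$ prime factors in each interval and each conjugacy class $C$, where $\delta_C$ is the density of $C$. In particular $\omega(n)\le2W$. Replacing $J$ by a multiple shrinks the set of typical integers.

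Fix a function $\Phi(v)\asymp(1+|v|)^{-4}$ whose Fourier transform is supported in $[-1,1]$, scaled so that $\Phi(v)\ge e^{-v/2}$ for $v\ge0$. A multiple of a sum of two translates of $(\sin(v/4)/v)^4$ will do. Define
\[
\EE\,F=\frac1{\Psi(H,y)}\sum_{n\text{ typical}}(H/n)^\alpha\,\Phi(\log(H/n))\,F(n).
\]
The \emph{measure} of a set is the value of $\EE$ on its indicator function. Each typical $n\le H$ has weight at least $1/\Psi(H,y)$, so sets of small measure have small density.

\begin{lem}\label{lem:weights}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The multiples of $D$ have measure $O(D^{-\alpha})$.
\item We have $|\EE F|\le e^{O(W)}\sup_{|t|\le1}\big|\sum_{n\textup{ typical}}F(n)n^{-\alpha-it}\big|$.
\item The integers with no prime factor in a fixed Chebotarev set of positive density have measure $o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), split $n/D$ into dyadic ranges. Use \eqref{eq:local} up to $H^2$. Beyond that, Rankin's bound loses a factor $O(\log H)$, which the decay of $\Phi$ absorbs. Part (2) follows from Fourier inversion and \eqref{eq:HT}. For (3), the proof of (1) shows that the $n$ with $|\log(n/H)|>v$ have measure $O(v^{-3})+o(1)$. For the others, apply \eqref{eq:TK} at height $e^vH$.
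\end{proof}

\subsection{Character sums}
We view a homomorphism $\theta:G_K\to\FF_2$ also as a primitive Hecke character, with values $\theta(\fb)\in\{0,\pm1\}$ on ideals. Call a set $\Theta$ of such characters \emph{$(Q,\eta)$-bounded} if, for all $\theta,\theta'\in\Theta\cup\{1\}$, the product of $|\operatorname{disc}K|$ and the norm of the conductor of $\theta\theta'$ is at most $Q^{4+\eta}$.

\begin{lem}\label{lem:HM}
Fix $g\ge1$ and $0<\eta<\frac12$. If $[K:\QQ]\le g$ and $\Theta$ is $(Q,\eta)$-bounded, then for any complex numbers $c_\fb$,
\[
\Big(\sum_{\theta\in\Theta}\Big|\sum_{\Nm\fb\le N}c_\fb\theta(\fb)\Big|\Big)^2
\ll\Big(\#\Theta\cdot N(\log2N)^g+(\#\Theta)^2Q^{2+\eta}N^\eta\Big)\sum_\fb|c_\fb|^2 .
\]
\end{lem}
\begin{proof}
By Cauchy--Schwarz in $\fb$, the left side is
\[
\ll\sum_\fb|c_\fb|^2\cdot\sum_{\theta,\theta'}\Big|\sum_\fb\theta(\fb)\theta'(\fb)e^{-\Nm\fb/N}\Big|.
\]
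The diagonal terms are bounded using the $g$-fold divisor function. For $\theta\ne\theta'$, move the Mellin integral to $\operatorname{Re}s=\eta$. The convexity bound \cite{Rad59} there is $L(s,\theta\theta')\ll Q^{2+\eta/2}(1+|s|)^g$, and the missing Euler factors contribute $O(Q^{\eta/2})$.
\end{proof}

\begin{prop}\label{prop:bilinear}
There is $\eta>0$, depending only on $A$, with the following property. Let $K$ have bounded degree. Let $a$ run over a set of $y$-smooth integers in $[Q,2Q]$, and let the $\theta_a$ be distinct characters of $K$ forming a $(Q,\eta)$-bounded set. Let $b$ run over a set of squarefree $y$-smooth integers in $[Q^3,y^{2W}]$. Suppose that each prime $q$ dividing some $b$ has an assigned prime $\fq$ of $K$ of norm $q$, and put $\fb=\prod_{q\mid b}\fq$. Then, for $|\xi_a|,|\xi'_b|\le1$,
\[
\sum_{a,b}\xi_a\xi'_b(ab)^{-\alpha}\theta_a(\fb)\ll e^{O(W)}Q^{-\eta}.
\]
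\end{prop}
\begin{proof}
Write $b=b'b''$, where $b'$ is formed by multiplying the prime factors of $b$ in increasing order until $Q^\lambda$ is reached. At a cost of $e^{O(W)}$, fix $b''$ and restrict $b'$ to $[N/2,N]$, where $Q^\lambda\le N\le2Q^\lambda y$. By Lemma \ref{lem:HM} and Rankin's bound, the square of the remaining sum is at most
\[
e^{O(W)}\big(Q^{-\alpha}N^{1-\alpha}+Q^{2+\eta}N^{\eta-\alpha}\big)
\le e^{O(W)}\big(Q^{\alpha_0-\alpha}+Q^{(1+\lambda)\eta+\lambda(\alpha_0-\alpha)}\big).\qedhere
\]
\end{proof}

It will be important that the next bound is uniform in the coefficients.

\begin{prop}\label{prop:biased}
Fix a number field $K$ and $\delta>0$. Let $|c_\fq|\le1$ for the primes $\fq$ of $K$ of norm at most $y$, and let $1\le Q\le y^{3W}$. There are $O(Q^{\alpha_0})$ characters $\theta$ with conductor of norm at most $Q^2$ such that
\[
\Big|\sum_\fq c_\fq\,\theta(\fq)\,\Nm\fq^{-\alpha-it}\Big|\ge\delta W\quad\text{for some }|t|\le1 .
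\]
\end{prop}
\begin{proof}
Call the set of these characters $\Theta$. Fix $A'\in(2+\sqrt3,A)$ and a small $c>0$, and put $z=\max\{(\log H)^{A'},\exp((\log y)^c)\}\le y^{A'/A}$. By \eqref{eq:HT},
\[
\sum_{p\le z}p^{-\alpha}\ll\log\log z+z^{1-\alpha}\ll(c+o(1))W .
\]
So, after halving $\delta$, we may discard the primes of norm at most $z$. Let $B$ be a large constant.

Suppose that $Q\le(\log y)^B$. The Siegel--Walfisz theorem for $K$ \cite{Gol70} and partial summation give $\sum_{z<\Nm\fq\le y}\theta(\fq)\theta'(\fq)\Nm\fq^{-\alpha-it}=o(W)$ for distinct $\theta,\theta'\in\Theta$ and $|t|\le2$. Cauchy--Schwarz in $\fq$ then gives $(\#\Theta)^2\ll\#\Theta+o((\#\Theta)^2)$, so $\#\Theta\ll1$.

Now suppose that $Q>(\log y)^B$. The sum of $P^{1-\alpha}/\log P$ over the powers of two $2\le P\le y$ is $O(W)$. So for each $\theta$, some range $P<\Nm\fq\le2P$ contributes $\gg P^{1-\alpha}/\log P$. The magnitude of this contribution is Lipschitz in $t$ with constant $O(P^{1-\alpha}/\log P)$. We may therefore use the same $P$ and $t$ for a subset $\Theta'$ with $\#\Theta'\gg\#\Theta/\log y$. This gives coefficients $|c'_\fq|\le1$ with
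\[
\Big|\sum_{P<\Nm\fq\le2P}c'_\fq\theta(\fq)\Big|\gg P/\log P\qquad(\theta\in\Theta').
\]
Let $r$ be least with $P^r\ge Q^\lambda$. Apply Lemma \ref{lem:HM} to the $r$th power of this sum, with $N=(2P)^r$ and $\sum|c_\fb|^2\le r!\,(CP/\log P)^r$. For $V=(C'r\log P)^r$, we get
\[
\#\Theta'\ll V(\log N)^{[K:\QQ]}+\#\Theta'\cdot VP^{-r}Q^{2+\eta}N^\eta .
\]
Since $r\log P\le(\log H)^{1+o(1)}$ and $P\ge z/2$, we have $V\le P^{r(1-\alpha_1)}$ for a fixed $\alpha_1>\alpha_0$. As $\lambda\alpha_1>2$, the last term is $o(\#\Theta')$ for small $\eta$. Hence $\#\Theta\ll V(\log N)^{[K:\QQ]}\log y$.

If $r$ exceeds a large constant $r_0$, then $P^r\le Q^{\lambda r_0/(r_0-1)}$, and the claim follows from $\lambda(1-\alpha_1)<\alpha_0$. If $r\le r_0$, the bound is a fixed power of $\log y$, and the claim follows by taking $B$ large.
\end{proof}

\begin{lem}\label{lem:symmetric}
Fix $\delta>0$. If $|c_q|\le1$ and $|\sum_{q\le y}c_qq^{-\alpha}|\le2\delta W$, then the sum of $\prod_{q\mid b}c_qq^{-\alpha}$ over the squarefree $y$-smooth $b$ with $s$ prime factors is $O(\delta^se^{2W})$.
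\end{lem}
\begin{proof}
Apply Cauchy's estimate to $\prod_q(1+Xc_qq^{-\alpha})$ on $|X|=1/\delta$, using $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ and $\sum_q q^{-2\alpha}\ll1$.
\end{proof}

\begin{rmk}\label{rmk:variants}
Beyond $A>2$, the size of $A$ is used only in Propositions \ref{prop:bilinear} and \ref{prop:biased}. Under the generalized Riemann hypothesis, the line $\operatorname{Re}s=\frac12+\eta$ replaces $Q^{2+\eta}N^\eta$ by $Q^\eta N^{1/2+\eta}$ in Lemma \ref{lem:HM}. Both proofs then work with $\alpha_0=\frac12$ and $\lambda=1$.

If $E[2]$ is rational, then each conductor bound $p^2$ in Sections \ref{sec:moments} and \ref{sec:CT} becomes $p$. We may then halve the conductor exponents above and take $\alpha_0=1/\lambda=\frac12(\sqrt5-1)$. In such an isogeny class, Section \ref{sec:end} applies these results only to curves with rational $2$-torsion $(\Z/2\Z)^2$.
\end{rmk}

\section{Algebraic results on ramification}\label{sec:algebra}

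From now on $d=d_0n$, where $n$ is typical and $d_0$ is one of the finitely many squarefree integers supported on $\Sigma$. We omit the primes of $\Sigma$ from the definition of $\Delta_E$. This changes $\Delta_E$ by $O(1)$, which is harmless in Theorem \ref{thm:pre}.

Write $\chi_d=(-1)^{e_d}$ for the character of $\QQ(\sqrt d)$, with $e_d$ valued in $\{0,1\}$. Let $\rho$ be the action on $T=T_2E$, and identify $E^d[2^k]$ with $T/2^k$ under the action $\chi_d\rho$. Let $\langle\,,\rangle$ be the determinant pairing in a basis of $T$; modulo $2$ it is the Weil pairing.

For $p\mid n$, the element $\tau_p$ acts by $-1$, so $E^d(\QQ_p)[2^\infty]=E[2]^{\sigma_p}$. The Kummer cocycles at $p$ are therefore the reductions of the cocycles
\begin{equation}\label{eq:Kummer}
g\longmapsto\tfrac12\big(1-\chi_d(g)\rho(g)\big)t,\qquad t\in T,\quad(\rho(\sigma_p)-1)t\in2T .
\end{equation}
By a \emph{torsion class} we mean the Kummer class of a point $P\in E(\QQ)[2]$. Modulo $2$, it takes the value $P$ at $\tau_p$ for all $p\mid n$.

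\begin{defn}
Put $M=E[2]^{\oplus m}$. For $\phi\in(\Sel^2E^d)^{\oplus m}$ and $p\mid n$, put $t_p=\phi(\tau_p)\in M^{\sigma_p}$. Following \cite{Smi22b}, let $R(\phi)$ be the span of the elements $gt_p-t_q$, for $g\in G_\QQ$ and $p,q\mid n$. For any submodule $R\subseteq M$, define
\[
M_R=(E^{\oplus m}/R)[2],\qquad \Tam_R(n)=\prod_{p\mid n}\frac{\#M_R^{\sigma_p}}{\#M^{\sigma_p}} .
\]
There is an exact sequence $0\to M/R\to M_R\to R\to0$. For a $\Gal(L^*/\QQ)$-module $M'$ over $\FF_2$, let $h(M')$ be the average of $\dim(M')^\sigma$ over the group.
\end{defn}

The module $M_R$ has a filtration with $m$ quotients of the form $E'[2]$, where $E'\in\mathscr I$. So
\begin{equation}\label{eq:Tam}
\Tam_R(n)\le2^{m\Delta_E(d)},\qquad \log_2\Tam_R(n)=\big(h(M_R)-h(M)+o(1)\big)W .
\end{equation}

\begin{ctn}\label{ctn:star}
Let $\phi$ be a Selmer cocycle valued in $M$, let $R$ be a submodule, and let $t_0\in M$ be invariant modulo $R$. Write $\pi$ for the quotient isogeny by $R$, and fix a point $v$ with $2v=t_0$. Using the twisted action, put
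\[
\phi^*(g)=\pi\big(\phi(g)-gv+v\big)\in M_R .
\]
This is a cocycle, and $\phi^*(\tau_p)=\pi(t_p-t_0)$ for $p\mid n$.

Suppose that $t_p\in t_0+R$. On $G_p$, the cocycle $\phi$ is the coboundary of a point $v_p$ with $2v_p=t_p$. So $\phi^*$ is there the coboundary of $\pi(v_p-v)\in M_R$, and its class is trivial at $p$. Moreover $t_p$ lies in the set
\[
C_p(\phi^*)=t_0+\big(\text{image in $R$ of }\{x\in M_R:(\sigma_p-1)x=\phi^*(\sigma_p)\}\big),
\]
which has at most $\#M_R^{\sigma_p}/\#(M/R)^{\sigma_p}$ elements.
\end{ctn}

\begin{lem}\label{lem:kill}
Let $\phi\in\Sel^2E^d$, and let $R\subseteq E[2]$ be a submodule containing $R(\phi)$. Then $\phi$ has trivial image in $\Sel^{2^\infty}(E^d/R)$. If $R(\phi)=0$, then $\phi$ is a torsion class.
\end{lem}
\begin{proof}
Take $t_0$ to be any $t_p$. Then $\phi^*$ is unramified outside $\Sigma$, so it factors through $\Gal(L^*/\QQ)$. It is trivial at every $p\mid n$, and these primes represent all conjugacy classes. By Notation \ref{notat:fields}, $\phi^*$ is a coboundary.
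\end{proof}

For $\sigma\in G_L$, let $\delta_\sigma$ be the endomorphism $\frac12(\rho(\sigma)-1)$ of $E[2]$. Then $\sigma$ acts trivially on $M_R$ exactly when $\delta_\sigma R\subseteq R$. Let $\mathbf c$ be a complex conjugation. If $\mathbf c\in G_L$, then $\delta_{\mathbf c}$ is an idempotent of rank one.

\begin{lem}\label{lem:pairs}
Suppose that $E$ maximizes $h(E'[2])$ over $E'\in\mathscr I$. Let $m=2$, and let $R\subseteq M$ be a submodule with $h(M_R)\ge h(M)$ that surjects onto the first factor and is not the graph of a scalar. Then, possibly after applying $(t,t')\mapsto(t,t'+t)$, the module $R$ contains elements $(t_a,0)$ and $(t_*,t_b)$ with $\langle t_a,t_b\rangle=1$. If $\Gal(L/\QQ)\cong S_3$, then $R=M$.
\end{lem}
\begin{proof}
The last claim holds because $E[2]$ is then absolutely irreducible.

Suppose that $R$ contains some $(0,t_b)\ne0$. Choose $t_a\notin\{0,t_b\}$ and $(t_a,t')\in R$. Modulo $t_b$, the element $t'$ is $0$ or $t_a$, and the claim follows.

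Otherwise $R$ is the graph of a nonscalar equivariant map $f$. The claim is clear if $f$ is idempotent, so suppose it is not. Then its commutant $\FF_2[f]$ is $\FF_4$ or $\FF_2[X]/(X^2)$, and contains no idempotent of rank one. The module $M_R$ is an extension of $E[2]$ by $E[2]$, so $h(M_R)\ge h(M)$ forces $\dim M_R^\sigma=\dim M^\sigma$ for all $\sigma$. Hence $\delta_\sigma\in\FF_2[f]$ for all $\sigma\in G_L$.

It follows that $\mathbf c\notin G_L$. So $\FF_2[f]=\FF_2[\mathbf c]$, and $\mathbf c$ generates $\Gal(L/\QQ)$. The lattice $T'=2T+(\mathbf c-1)T$ is now preserved by $\frac12(\rho(\sigma)-1)$ both for $\sigma\in G_L$ and for $\sigma=\mathbf c$. Thus $G_\QQ$ acts trivially on $T'/2$ but not on $E[2]$, contrary to maximality.
\end{proof}

\section{Moments of $2$-Selmer groups of smooth twists}\label{sec:moments}

If $\Gal(L/\QQ)\cong S_3$, let $\sigma_*\in\Gal(L^*/\QQ)$ be one of the chosen Frobenius images that acts on $E[2]$ as a transposition. Otherwise let $\sigma_*=1$. Call $p$ an \emph{anchor} if $\sigma_p$ maps to $\sigma_*$. In either case, the fixed field of $\sigma_*$ in $L$ has degree at most $3$.

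\begin{defn}
Fix $\kappa,c_1>0$, and let $\phi\in(\Sel^2E^d)^{\oplus m}$. A value $t\in M$ is \emph{popular} if $t_p=t$ for at least $\kappa W$ primes $p\mid n$. Let $R^{\rm pop}(\phi)$ be the span of the $gt-t'$ with $g\in G_\QQ$ and $t,t'$ popular.

Call $\phi$ \emph{regular} if all the $t_p$ lie in one coset of $R^{\rm pop}(\phi)$, and each $\sigma_*$-invariant element of this coset equals $t_p$ for at least $c_1W$ primes in each third. In this case $R^{\rm pop}(\phi)=R(\phi)$.
\end{defn}

\begin{thm}\label{thm:moments}
For each $m\ge1$ there are $\kappa,c_1>0$ and $J_m$ such that the following hold when $J_m\mid J$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item With an implied constant independent of $J$,
\[
\EE\sum_{\phi\in(\Sel^2E^d)^{\oplus m}}\Tam_{R^{\rm pop}(\phi)}(n)^{-1}\ll1 .
\]
\item For fixed $B$, the $n$ admitting an irregular $\phi$ with $\Tam_{R^{\rm pop}(\phi)}(n)\le2^B$ have measure $o(1)$.
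\end{enumerate}
\end{thm}

By positivity it is enough to treat $J=J_m$.

\subsection{Symbols}
By Poitou--Tate duality \cite[Chapter VIII]{NSW} and the choice of $\Sigma$, for $p\notin\Sigma$ and $v\in E[2]^{\sigma_p}$ there is a cocycle $Z_{p,v}$ that is unramified outside $\Sigma\cup\{p\}$ and has $Z_{p,v}(\tau_p)=v$. Choose it linearly in $v$, and extend the notation coordinatewise to sums of copies of $E[2]$. Every Selmer cocycle has the form
\[
\phi=\phi_0+\sum_{p\mid n}Z_{p,t_p},
\]
where $\phi_0$ is one of the finitely many cocycles unramified outside $\Sigma$.

At $p\mid n$, the Kummer class of $t'_p\in M^{\sigma_p}$ is $e_dt'_p$ plus an unramified class independent of $d$. The Kummer image is its own annihilator. Write $z_p=(t_p,t'_p)$. Give $M\oplus M$ the quadratic form $\sq(t,t')=\langle t,t'\rangle$, with polar form $\sbb$. The indicator that $\phi$ satisfies the local conditions at all $p\mid n$ is then the average over $(t'_p)_p$ of
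\begin{equation}\label{eq:sign}
(-1)^{\sum_pf(p,z_p)+\sum_{p<q}s(p,q)} .
\end{equation}
Here the function $f$ is determined by $\phi_0$ and $d_0$, and
\[
s(p,q)=\langle Z_{q,t_q}(\sigma_p),t'_p\rangle+\langle Z_{p,t_p}(\sigma_q),t'_q\rangle+e_q(\sigma_p)\sq(z_p)+e_p(\sigma_q)\sq(z_q).
\]

The \emph{color} of $p$ consists of the image of $\sigma_p$ in $\Gal(L^*/\QQ)$ and the restrictions of $e_p$ and the $Z_{p,v}$ to $\Gamma_0$ and to the decomposition groups at $\Sigma$. There are boundedly many colors. The \emph{type} of $p$ is its color together with $z_p$. Reciprocity for $Z_{q,t_q}\cup Z_{p,t'_p}$ and for $e_p\cup e_q$ shows that $s(p,q)-\theta_p(\sigma_q)$ depends only on the two types, where
\[
\theta_p(g)=\sbb\big(Z_{p,z_p}(g),z_q\big)+\big(\sq(z_p)+\sq(z_q)\big)e_p(g).
\]
This is a homomorphism on the stabilizer of $z_q$. It is unramified outside $\Sigma\cup\{p\}$, and
\begin{equation}\label{eq:link}
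\theta_p(g\tau_pg^{-1})=\sq(gz_p-z_q).
\end{equation}
Call the two types \emph{linked} if \eqref{eq:link} is nonzero for some $g$. If they are not linked, then $\theta_p$ factors through $\Gal(L^*/\QQ)$ and is determined by its values on $\Gamma_0$. In that case $s(p,q)$ depends only on the types.

\begin{lem}\label{lem:conductor}
Fix an ordered pair of linked types. If $\Gal(L/\QQ)\cong S_3$, assume that one of them is not split in $L$. Then there is a field $K$ of degree at most $3$ such that, for $p$ and $q$ of these types, $(-1)^{s(p,q)}$ is a fixed sign times the value at $\fq$ of a character of $K$ depending on $p$. This character is ramified above $p$, is unramified outside $\Sigma\cup\{p\}$, and has conductor of norm $O(p^2)$.
\end{lem}
\begin{proof}
The stabilizer of $z_q$ has index at most $3$, unless the group is $S_3$ and $q$ is split. In that case $E[2]^{\sigma_p}$ is spanned by one vector $v$. The first term of $\theta_p$ is then $\langle Z_{p,v},v'\rangle$ for some $v'\in E[2]$, and we use the stabilizer of $v'$ instead.

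The exponent of $p$ in the norm of the conductor is the number of cosets on which \eqref{eq:link} equals $1$. This is at most $2$ unless \eqref{eq:link} is identically $1$. If it is, then $\theta_p-e_p$ is unramified outside $\Sigma$, and we use $e_p$ over $K=\QQ$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:moments}}
Fix $\phi_0$, the module $R=R^{\rm pop}(\phi)$ and a popular value $t_0$. A \emph{term} consists of a typical $n$, a tuple $(z_p)_{p\mid n}$ with $z_p$ fixed by $\sigma_p$, and a cocycle $\phi^*$ valued in $M_R$, subject to the following conditions.
\begin{itemize}
\item The tuple $(t_p)_p$ has $t_0$ as a popular value, and its popular values give $R$.
\item The cocycle $\phi^*$ is unramified outside $\Sigma$ and $n$, with $\phi^*(\tau_p)=\pi(t_p-t_0)$ for $p\mid n$.
\item If $p$ is not an anchor and $t_p\in t_0+R$, then $t_p\in C_p(\phi^*)$.
\end{itemize}
Given the primes with $t_p\notin t_0+R$ and their values $t_p$, there are $O(1)$ choices of $\phi^*$. By Construction \ref{ctn:star}, it suffices for (1) to bound $\EE$ of the sum over all terms of \eqref{eq:sign}, weighted by
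\begin{equation}\label{eq:weight}
\prod_{p\mid n}\big(\#M_R^{\sigma_p}\big)^{-1}.
\end{equation}

Let $R^\perp\subseteq M$ be the annihilator of $R$, so $\#(R^\perp)^\sigma=\#(M/R)^\sigma$. For each $p$,
\begin{equation}\label{eq:choices}
\#\{\text{allowed }t_p\in t_0+R\}\cdot\#(R^\perp)^{\sigma_p}\le\#M_R^{\sigma_p}.
\end{equation}
Away from the anchors this is the bound on $C_p$. For anchors it is clear when $\sigma_*=1$. In the $S_3$ case it holds because $R=E[2]\otimes U$ for a subspace $U\subseteq\FF_2^m$, so that $M_R\cong M$.

The \emph{census} of a term lists the number of primes of each type in each interval. There are $W^{O(1)}$ censuses. The census determines typicality, the popular values and the weight \eqref{eq:weight}. Let $\kappa'$ be $\kappa$ divided by the number of types. Call a type \emph{popular} if its value $t$ is popular and at least $\kappa'W$ primes have this type. All but $O(\kappa W)$ primes have a popular type.

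\medskip\noindent\emph{Step 1: linked popular types.}
Fix a census in which two popular types, possibly equal, satisfy the hypotheses of Lemma \ref{lem:conductor}. Take $J\ge6/\kappa'$, so that no interval contains more than $\kappa'W/3$ primes of $n$. Consider the first endpoint below which one of the two types has at least $\kappa'W/3$ primes. The other type has at least $\kappa'W/3$ primes above this endpoint; let $b$ be their product. Let $a$ be the product of the smallest $\lfloor\kappa'W/9\rfloor$ primes of the first type. Then $b\ge a^3$ and $\log a\gg W\log W$.

Apply Lemma \ref{lem:weights}(2). At a cost of $e^{O(W)}$, fix $n/ab$ and the types of its primes, the cocycle $\phi^*$, and a dyadic range for $a$. The only factor that now involves both $a$ and $b$ is $\prod_{p\mid a,\,q\mid b}(-1)^{s(p,q)}$. By Lemma \ref{lem:conductor} and Proposition \ref{prop:bilinear}, the total contribution of such censuses is $O(e^{-cW\log W})$ for some $c>0$.

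\medskip\noindent\emph{Step 2: censuses with few terms.}
In this step we fix $n$ and estimate the remaining terms in absolute value. The primes of unpopular type, their values $z_p$, and $\phi^*$ can be chosen in $O(e^{\epsilon W})$ ways, where $\epsilon\to0$ with $\kappa$. We take $\kappa$ small enough that this factor is outweighed by each of the savings below, which do not depend on $\kappa$.

First suppose that $\Gal(L/\QQ)\cong S_3$. Write $M\oplus M=E[2]\otimes\FF_2^{2m}$, so that $\sbb$ is a tensor product of symplectic forms. At a transposition, $z_p=v\otimes x$, where $v$ is the nonzero fixed vector. The $x$ from popular types span an isotropic subspace $U$, since those types are unlinked. For the same reason, the popular split types lie in $E[2]\otimes U^\perp$. If $i=\dim U$, the weighted number of choices at the popular primes is at most
\[
2^{\left(\frac i2+\frac{2m-i}3-\frac{5m}6+o(1)\right)W}=2^{\left(\frac{i-m}6+o(1)\right)W}.
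\]
So we may assume that $i=m$. All popular types then lie in the totally singular module $E[2]\otimes U$.

In every case, we may now assume that no two popular types are linked. Let $z_0$ come from a popular type, and let $I$ be the span of the $gz-z'$, for $z,z'$ from popular types. Then $I$ is a totally singular submodule, $z_0+I$ is Galois stable, and the first projection maps $I$ onto $R$. The kernel $I_0$ of this projection lies in $R^\perp$. Given $t_p$, a prime with $z_p\in z_0+I$ has at most $\#I_0^{\sigma_p}$ choices of $t'_p$. If $I_0\ne R^\perp$, we gain a factor $2$ over \eqref{eq:choices} at each popular prime split in $L$. So we may assume that $I_0=R^\perp$, which means that $I=I^\perp$.

The choices of $z_p$ at a popular anchor lie in $Y=(z_0+I)^{\sigma_*}$. Each third contains $\gg W$ anchors. By Hoeffding's inequality, for a suitable $c_1>0$ independent of $\kappa$, we may discard the censuses in which some element of $Y$ occurs at fewer than $c_1W$ anchors in some third. In total, this step discards $O(e^{-cW})$.

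\medskip\noindent\emph{Step 3: stray primes.}
Call $p\mid n$ \emph{stray} if $z_p\notin z_0+I$, and let $D$ be the product of the stray primes. No two primes that are not stray are linked. List $Y$ as $z^{(1)},\dots,z^{(j)}$. If $E(\QQ)[2]=0$, then $(M\oplus M)/I$ has no nonzero invariants, so $0\in Y$; in this case take $z^{(1)}=0$.

For each $i$, the census provides a color and an interval such that $\gg W$ primes of $n$ with this color and in this interval are anchors with $z_q=z^{(i)}$. Let $\mathscr P_i$ be the set of all primes with that color in that interval. Let $\theta^{(i)}$ be the sum of the characters $\theta_p$, formed with $z_q=z^{(i)}$, over the stray $p$ linked to $z^{(i)}$. Call the data $(D,(z_p)_{p\mid D})$ \emph{biased} if, for every $i$,
\begin{equation}\label{eq:bias}
\sup_{|t|\le1}\Big|\sum_{q\in\mathscr P_i}(-1)^{f(q,z^{(i)})}\theta^{(i)}(\fq)\,q^{-\alpha-it}\Big|\ge\delta W .
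\end{equation}
Altering $O(W)$ summands changes such a sum by only $o(W)$.

Suppose that \eqref{eq:bias} fails for some $i$. Apply Lemma \ref{lem:weights}(2), and fix everything except the primes $q\in\mathscr P_i$ with $z_q=z^{(i)}$. The sign \eqref{eq:sign} is a constant times the product over these $q$ of the signs in \eqref{eq:bias}. By Lemma \ref{lem:symmetric}, the terms with unbiased data contribute at most $e^{O(W)}\delta^{cW}$. We fix $\delta$ so that this is $O(e^{-W})$.

We claim that, for some $c>0$,
\begin{equation}\label{eq:biasedsum}
\sum_{\text{biased data}}D^{-\alpha+c}\ll1 .
\end{equation}
The differences of conjugates of elements of $Y$ span $I$. Since $I=I^\perp$, each stray prime is therefore linked to some $z^{(i)}$. Write $D=D_1\cdots D_j$, assigning each prime to the least such $i$.

The part of $\theta^{(i)}$ coming from $D_i$ is a character of the fixed field of $\sigma_*$ in $L$. Outside $\Sigma$, it is ramified above exactly the primes of $D_i$. If $E(\QQ)[2]\ne0$, this field has degree at most $2$, so the conductor has norm $O(D_i^2)$. The same bound is available when $E(\QQ)[2]=0$. For $i=1$, the character is $e_{D_1}$, and we work over $\QQ$. For $i>1$ and $p\mid D_i$, we have $\sq(z_p)=\sq(z^{(i)})=0$. So \eqref{eq:link} equals $\sbb(z_p,g^{-1}z^{(i)})$, which sums to zero over the three cosets.

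Fix the data on $D_1\cdots D_{i-1}$, and absorb its part of $\theta^{(i)}$ into the coefficients. By Proposition \ref{prop:biased}, only $O(Q^{\alpha_0})$ values $D_i\le Q$ are compatible with \eqref{eq:bias}, uniformly in the earlier data. Each carries $O_\epsilon(D_i^\epsilon)$ tuples $(z_p)_p$. Summing over $D_j,\dots,D_1$ in turn proves \eqref{eq:biasedsum}.

Given $n$, the coset $z_0+I$ and the stray data, \eqref{eq:choices} shows that the weighted number of terms is $O(1)$. Part (1) now follows from Lemma \ref{lem:weights}(1) and \eqref{eq:biasedsum}.

\medskip\noindent\emph{Step 4: irregular classes.}
Let $D^*$ be the product of the $p\mid n$ with $t_p\notin t_0+R$, so $D^*\mid D$. The set $Y$ projects onto $(t_0+R)^{\sigma_*}$. So if we run the argument only over the irregular tuples $(t_p)_p$ with $D^*=1$, no term survives Step 2. If we run it only over tuples with $D^*>D_0$, then \eqref{eq:biasedsum} gives the bound $O(D_0^{-c})+o(1)$.

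Finally, suppose that a Selmer class has $1<D^*\le D_0$. The cocycle $\phi^*$ of Construction \ref{ctn:star} then lies in a fixed finite set and is ramified outside $\Sigma$. It is therefore locally nontrivial on a Chebotarev set of positive density, from which we may remove the primes up to $D_0$. But it is locally trivial at all $p\mid n/D^*$. By Lemma \ref{lem:weights}(3), this happens with measure $o(1)$. Letting $D_0\to\infty$ proves (2). \qed

\section{Cancellation in the Cassels--Tate pairing}\label{sec:CT}

Fix $k\ge1$. For $\phi\in\Sel^{2^k}E^d$, write $\bar\phi\in\Sel^2E^d$ for its reduction. The Cassels--Tate pairing gives
\[
\CTP:\Sel^{2^k}E^d\times\Sel^2E^d\to\FF_2 .
\]
Its left kernel is the image of $\Sel^{2^{k+1}}E^d$, it vanishes if either argument is a torsion class, and $\CTP(\phi,\bar\phi)=0$; see \cite{Cas62,MS21}.

\begin{defn}
The \emph{value} of $(\phi,\psi)$ at $p\mid n$ is $(\bar\phi(\tau_p),\psi(\tau_p))$. The \emph{profile} of the pair lists the number of $p\mid n$ with each value, interval and Frobenius class in $\Gal(L^*/\QQ)$.

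Fix $c_1>0$. Call the pair \emph{aligned} if there are $t_a,t_b,t_*\in E[2]$, with $\langle gt_a,t_b\rangle=1$ for some $g\in G_\QQ$, such that the values
\[
(0,0),\qquad(t_a,0),\qquad(t_*,t_b)
\]
occur at least $c_1W$ times in the first, second and last third, respectively.
\end{defn}

\begin{thm}\label{thm:CT}
Let $F(\phi,\psi)$ be a function of the profile, with $|F|\le1$, that is supported on aligned pairs. Then, for some $c>0$,
\[
\EE\sum_{\phi,\psi}F(\phi,\psi)(-1)^{\CTP(\phi,\psi)}\ll e^{-cW\log W}.
\]
\end{thm}

The proof occupies the rest of this section. We may lose factors $e^{O(W)}$ freely. We may also sum over cocycles rather than classes, since the number of coboundaries does not depend on $n$.

\subsection{A product of $k+2$ variables}
Put $r=\lfloor c_1W/3\rfloor$ and $r_0=\lfloor\iota r\rfloor$, where $\iota>0$ is small in terms of $k$ and $A$. Fix a profile and corresponding $t_a,t_b,t_*$. We average over all factorizations
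\[
n=n_0\cdot x_1\cdots x_k\cdot a\cdot b
\]
of the following kind. Each $x_i$ consists of $r_0$ primes of value $(0,0)$ from the first third; $a$ consists of $r$ primes of value $(t_a,0)$ from the second; and $b$ consists of $3r$ primes of value $(t_*,t_b)$ from the last. The number of such factorizations depends only on the profile.

Apply Lemma \ref{lem:weights}(2) and fix $n_0$. Let $x=(x_1,\dots,x_k,a,b)$ range over the product set in which each coordinate is a squarefree integer prime to $\Sigma$ and $n_0$, with the stated number of prime factors from the stated third. Label each prime of $n$ by the factor it divides and its rank in that factor. We also fix the following \emph{record}, for which there are $e^{O(W)}$ choices:
\begin{itemize}
\item for each labeled prime $p$, its interval, its Frobenius class in $\Gal(L^*/\QQ)$, the matrix $\rho(\sigma_p)$ modulo $2^{k+2}$, and the values of $\phi$ and $\psi$ at $\sigma_p$ and $\tau_p$;
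\item the values at each of these $\sigma_p$ of $e_{d_0n_0},e_{x_1},\dots,e_{x_k},e_a,e_b$;
\item the restrictions of these characters, and of $\phi$ and $\psi$, to $\Gamma_0$ and to the decomposition groups at $\Sigma$.
\end{itemize}
By \eqref{eq:Kummer}, the record decides whether the Selmer conditions hold, and we may assume that they do. It also lets us fix Kummer cocycles $\tilde\phi_v$ modulo $2^{k+1}$ lifting $\phi$ at each $v\in\Sigma$, and fix the values at $\sigma_p,\tau_p$ of such lifts $\tilde\phi_p$ at each labeled prime.

Call a function of $x$ \emph{degenerate} if it is a sum of functions that each omit one of the $k+2$ variables. Expanding
\[
\chi_d(g)=\chi_{d_0n_0}(g)(1-2e_a(g))(1-2e_b(g))\prod_{i\le k}(1-2e_{x_i}(g))
\]
proves the following.

\begin{lem}\label{lem:degree}
Fix $g\in G_\QQ$, and let $f(x)$ depend on at most two variables. Then $f(x)\chi_d(g)$ is degenerate modulo $2^k$. It is degenerate modulo $2^{k+1}$ if $f$ is divisible by $2$ or depends on at most one variable. If $f$ depends only on $a$ and $b$, then modulo $2^{k+1}$ it differs from $2^kf\prod_{i\le k}e_{x_i}(g)$ by a degenerate function.
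\end{lem}

\subsection{A formula for the cocycles}
Consider the Galois number fields that are $2$-extensions of $L'$ of degree at most a large constant $C(k)$, are unramified outside $\Sigma$ and the primes up to $y$, and have ramification index at most $2$ outside $\Sigma$. Let $G$ be the Galois group of their compositum, a finite group. The global cocycles with values in $T/2^k$ that we consider factor through $G$.

The group $G$ is generated by $\Gamma_0$ and the $\tau_p$ with $p\le y$ outside $\Sigma$. Indeed, the subgroup they generate surjects onto $\Gal(L^*/\QQ)$ and contains an inertia generator at each ramified prime of $L'$ outside $\Sigma$. By the definition of $L^*$, it therefore covers the Frattini quotient of the $2$-group fixing $L'$.

As in the free differential calculus \cite{Fox53}, for each $g\in G$ we may thus write
\[
g-1=\sum_sD_s(g)(s-1),\qquad D_s(g)\in\Z[G],
\]
with $s$ running over these generators. We use the obvious expressions for $g=1$ and $g=\tau_p$. For a tuple $\nu=(\nu_s)_s$ in a $G$-module, put $\mathcal F_\nu(g)=\sum_sD_s(g)\nu_s$. Any cocycle equals $\mathcal F_\nu$ for its tuple of values.

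The record and $x$ determine the values of $\phi$ and $\psi$ on all generators. Lift them to tuples $\nu,\nu'$ in $T/2^{k+1}$ by a rule depending only on the record. Take $\nu_{\tau_p}=\tilde\phi_p(\tau_p)$ for $p\mid n$, and lift $0$ to $0$ everywhere else. Using the action $\chi_d\rho$, put
\[
\tilde\phi=\mathcal F_\nu,\qquad\tilde\psi=\mathcal F_{\nu'}.
\]
Each of these is a sum of a part coming from $\Gamma_0$ and $n_0$ and one part for each variable. The value of such a part at $g$ has the form $\sum_{g'}f_{g'}\chi_d(g')$, with $f_{g'}$ depending at most on that variable. The $x_i$-parts of $\tilde\phi$ are divisible by $2$. The $x_i$-parts and the $a$-part of $\tilde\psi$ vanish.

A pair with the given record exists at $x$ exactly when the following hold. First, $x$ satisfies certain conditions that each involve at most two variables, such as coprimality. Second, $\tilde\phi\bmod2^k$ and $\tilde\psi\bmod2$ satisfy the cocycle identity and take the recorded values. By Lemma \ref{lem:degree}, each of the latter equations says that a degenerate function vanishes. Detecting them all with additive characters, we see that the indicator of existence is an average of products
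\begin{equation}\label{eq:cyl}
U_1(x)\cdots U_k(x)U_a(x)U_b(x),
\end{equation}
in which each factor has magnitude at most $1$ and omits the variable that indexes it. We put into $U_b$ the conditions on the primes of $a$ that do not involve $b$, and likewise for $U_a$.

\subsection{The leading part of the pairing}
All cochains will be normalized. For each place $v$, extend $\operatorname{inv}_v$ to a linear functional $I_v$ on the local $2$-cochains valued in $\FF_2$. Let $p\notin\Sigma$. The tame relation $\sigma_p\tau_p\sigma_p^{-1}=\tau_p^p$ shows that, on cochains factoring through $\QQ_p^{\rm ur}(\sqrt p)$, we may take
\begin{equation}\label{eq:Ip}
I_p(c)=c(\sigma_p,\tau_p)+c(\tau_p,\sigma_p)+\tfrac{p-1}2\,c(\tau_p,\tau_p).
\end{equation}
By reciprocity, there is a linear functional $I$ on the global $3$-cochains with $I(\partial c)=\sum_vI_v(c)$. The Weil pairing definition of $\CTP$ \cite{MS21} then reads
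\[
\CTP(\phi,\psi)=I\big(2^{-k}\partial\tilde\phi\cup\psi\big)+\sum_vI_v\big(2^{-k}(\tilde\phi-\tilde\phi_v)\cup\psi\big),
\]
where $\tilde\phi_p$ is an unramified lift at the remaining primes.

On cochains of a finite group, a functional is the sum of the values on some set of tuples. We also have $\tilde\phi(\tau_p)=\tilde\phi_p(\tau_p)$ for all $p\notin\Sigma$. So \eqref{eq:Ip} shows that there are finite sets $S$ and $S_v$, independent of $x$, such that modulo $2^{k+1}$,
\begin{multline*}
2^k\CTP(\phi,\psi)\equiv\sum_{(g,g',g'')\in S}\langle\partial\tilde\phi(g,g'),gg'\tilde\psi(g'')\rangle
+\sum_{v\in\Sigma}\ \sum_{(g,g')\in S_v}\langle(\tilde\phi-\tilde\phi_v)(g),g\tilde\psi(g')\rangle\\
+\sum_{p\mid n_0b}\langle(\tilde\phi-\tilde\phi_p)(\sigma_p),\tilde\psi(\tau_p)\rangle .
\end{multline*}
The right side is defined for every $x$. Let $\phi^a$ be the $a$-part of $\tilde\phi$, and let $\psi^b$ be the $b$-part of $\tilde\psi$. By Lemma \ref{lem:degree}, the right side differs by a degenerate function from
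\begin{equation}\label{eq:J}
\sum_S\langle\partial\phi^a(g,g'),gg'\psi^b(g'')\rangle+\sum_{v\in\Sigma}\sum_{S_v}\langle\phi^a(g),g\psi^b(g')\rangle+\sum_{q\mid b}\langle\phi^a(\sigma_q),\psi^b(\tau_q)\rangle .
\end{equation}
Up to another degenerate function, we may assume here that all $\nu_{\tau_p}$ with $p\mid a$ are the same lift of $t_a$, and likewise for $\nu'$, $b$ and $t_b$. Expanding the $D_s$, we then write \eqref{eq:J} as $\sum_{g,g'}m_{g,g'}\langle gt_a,g't_b\rangle$, with integers $m_{g,g'}$ depending only on $a$ and $b$. The twisted action contributes $\chi_d(gg')$ to each summand. By Lemma \ref{lem:degree}, we conclude that $2^k\CTP$ is a degenerate function plus $2^kP(x)$, where
\[
P(x)=\sum_{g,g'}m_{g,g'}\langle\rho(g)t_a,\rho(g')t_b\rangle\prod_{i\le k}e_{x_i}(gg')\in\FF_2 .
\]
It remains to bound the sum over $x$ of $(x_1\cdots x_kab)^{-\alpha}(-1)^{P(x)}$ times a product \eqref{eq:cyl}.

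\subsection{Reduction to a bilinear sum}
Apply Cauchy--Schwarz once in each of $x_1,\dots,x_k$. The $2^k$th power of the magnitude of our sum is at most
\begin{equation}\label{eq:box}
e^{O(W)}\sum_{x_1,x_1',\dots,x_k,x_k'}\ \prod_i(x_ix_i')^{-\alpha}\ \Big|\sum_{a,b}\xi_a\xi'_b(ab)^{-\alpha}(-1)^{P^\square(a,b)}\Big| .
\end{equation}
Here $P^\square$ is the sum of $P$ over the $2^k$ ways to choose $x_i$ or $x_i'$ for each $i$, and $\xi_a,\xi'_b$ are products of values of $U_b,U_a$ and their conjugates.

Since $\log x_i'\gg W\log W$, the tuples for which the $x_ix_i'$ are dependent modulo squares contribute $O(e^{-cW\log W})$. Fix any other tuple, and put
\[
K=\QQ\big(\sqrt{x_1x_1'},\dots,\sqrt{x_kx_k'}\big),\qquad\Gamma=\Gal(K/\QQ),\qquad \mathcal M=E[2]\otimes\FF_2[\Gamma].
\]
Let $\gamma\in\Gamma$ negate all $k$ square roots. Define an invariant pairing on $\mathcal M$ by letting $[v\otimes g,v'\otimes g']$ be $\langle v,v'\rangle$ if $gg'=\gamma$, and $0$ otherwise. The product $\prod_i(e_{x_i}+e_{x_i'})$ is, modulo $2$, the indicator of $\gamma$. Hence $P^\square(a,b)$ is the expression \eqref{eq:J} computed in $\mathcal M$, with this pairing and with $t_a\otimes1$ and $t_b\otimes1$ in place of $t_a$ and $t_b$.

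By the conditions we put into $U_b$, if $\xi_a\ne0$ then $\sigma_p$ fixes $t_a\otimes1$ for all $p\mid a$. Likewise, if $\xi'_b\ne0$ then each $\sigma_q$ with $q\mid b$ fixes the field $K'=K(t_b)$. We keep only such $a$ and $b$.

Let $\Sigma'$ consist of $\Sigma$ and the primes dividing $\prod x_ix_i'$. By the generation argument above, only $e^{O(W)}$ cocycles valued in the self-dual module $\mathcal M$ are unramified outside $\Sigma'$. So Poitou--Tate duality splits the $a$ into $e^{O(W)}$ classes with the following property. If $a$ and $a'$ lie in the same class, there is a cocycle $Z$ valued in $\mathcal M$ that takes the value $t_a\otimes1$ at $\tau_p$ for the $p$ dividing exactly one of $a,a'$, and is otherwise unramified outside $\Sigma'$.

Choose such cocycles relative to one base point in each class. Subdivide the classes according to the restrictions of these cocycles to $\Gamma_0$, to the decomposition groups at $\Sigma$, and to the $\tau_p$ with $p\in\Sigma'\setminus\Sigma$. Subdivide also into ranges $a\in[Q,2Q]$. There are still $e^{O(W)}$ classes.

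For $a,a'$ in one of the new classes, taking a difference gives a cocycle $Z$ as above on which all these restrictions vanish. It factors through $G$, and comparing values on generators gives $Z=\phi^a-\phi^{a'}$. The first two sums in \eqref{eq:J} vanish on $Z$, so
\[
P^\square(a,b)-P^\square(a',b)=\sum_{q\mid b}\theta_{a,a'}(\sigma_q),\qquad\text{where}\quad\theta_{a,a'}(g)=[Z(g),t_b\otimes1].
\]

The function $\theta_{a,a'}$ is a character of $G_{K'}$. Its conductor at $\Sigma$ is bounded, and it is otherwise ramified only above the $p$ dividing exactly one of $a,a'$. For such a $p$, its value at $g\tau_pg^{-1}$ is $1$ precisely when $g$ maps to $\gamma$ and $\langle t_a,g^{-1}t_b\rangle=1$. We have $K\cap L=\QQ$, and only two vectors pair nontrivially with $t_a$. Since the pair is aligned, the condition holds for either one or two cosets $G_{K'}g$. Thus $\theta_{a,a'}$ is nontrivial for $a\ne a'$, and its conductor has norm $O(Q^4)$.

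The primes of the $x_i$ and $x_i'$ are smaller than those of $a$, so $|\operatorname{disc}K'|\le Q^{\eta/2}$ if $\iota$ is small enough. Similarly $b\ge Q^3$. Fixing $a'$, we may therefore apply Proposition \ref{prop:bilinear} to the characters $\theta_{a,a'}$. As $\log Q\gg W\log W$, the inner sum in \eqref{eq:box} is $O(e^{-cW\log W})$. This proves Theorem \ref{thm:CT}. \qed

\section{The distribution of $2^\infty$-Selmer coranks}\label{sec:end}

We now prove Theorem \ref{thm:pre}. Fix $d_0$, and let $\mathscr N$ be the set of typical $n$ with $\Delta_E(d)\le B'$. Membership in $\mathscr N$ depends only on the numbers of prime factors in the Frobenius classes. For large $H$, this set is empty unless $E$ maximizes $h(E'[2])$ over $\mathscr I$, so we assume that it does.

Call $\phi\in\Sel^{2^k}E^d$ \emph{full} if $R(\bar\phi)=E[2]$. Let $N_k(n)$ be the number of full classes if $n\in\mathscr N$, and $0$ otherwise.

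\begin{prop}\label{prop:first}
There is $C_{B'}>0$ such that, for each $k\ge1$ and all sufficiently divisible $J$, we have $\limsup\EE N_k\le C_{B'}2^k$.
\end{prop}
\begin{proof}
By \eqref{eq:Tam} and Theorem \ref{thm:moments}(1), each fixed moment of $\#\Sel^2E^d$ over $\mathscr N$ is bounded once $J$ is sufficiently divisible. This gives the case $k=1$, with a constant independent of $J$. So it suffices to show that $\EE N_{k+1}\le2\,\EE N_k+o(1)$.

The kernel of $\Sel^{2^{k+1}}E^d\to\Sel^{2^k}E^d$ has order $\#\Sel^2E^d/\#E(\QQ)[2]$. Hence, for $n\in\mathscr N$,
\begin{equation}\label{eq:rec}
\#E(\QQ)[2]\cdot N_{k+1}(n)=\sum_{\substack{\phi\in\Sel^{2^k}E^d\\ \phi\text{ full}}}\ \sum_{\psi\in\Sel^2E^d}(-1)^{\CTP(\phi,\psi)} .
\end{equation}
Consider the finite group of moves generated by adding a torsion class to $\phi$ or to $\psi$, and by $\psi\mapsto\psi+\bar\phi$. These moves preserve fullness and the value of the pairing, and they act on profiles. Call a pair \emph{controllable} if some move aligns it. The sum over controllable pairs in \eqref{eq:rec} can be written as a sum over aligned pairs, with a bounded weight depending only on the profile. By Theorem \ref{thm:CT}, its average is $o(1)$. Here we take $c_1$ from Theorem \ref{thm:moments} with $m=2$.

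By that theorem and \eqref{eq:Tam}, outside a subset of $\mathscr N$ of measure $o(1)$, every pair $(\bar\phi,\psi)$ is regular and its module $R$ satisfies $h(M_R)\ge h(M)$. The number of pairs in \eqref{eq:rec} is at most $(\#\Sel^2E^d)^{k+1}$. So, by Cauchy--Schwarz and the moment bounds, the excluded subset contributes $o(1)$.

For the other $n$, take a pair with $\phi$ full. If $\Gal(L/\QQ)$ is cyclic, choose $p\mid n$ whose Frobenius generates it; otherwise choose one whose Frobenius has order $3$. The value of the pair at $p$ is rational. After adding torsion classes, we may therefore assume that all values lie in $R$ itself. If $R$ is not the graph of a scalar, then regularity and Lemma \ref{lem:pairs} show that the pair is controllable. In the $S_3$ case we take $t_*=0$ and let $t_a=t_b$ be the nonzero vector fixed by $\sigma_*$.

If $R$ is the graph of a scalar, then Lemma \ref{lem:kill} shows that $\psi$ or $\psi+\bar\phi$ is a torsion class. So there are at most $2\,\#E(\QQ)[2]\cdot N_k(n)$ pairs that are not controllable.
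\end{proof}

Let $V\subseteq\Sel^2E^d$ be the preimage of $(\Div E^d)[2]$, and suppose that $n\in\mathscr N$ and $r_{2^\infty}(E^d)\ge2$. If $V$ contains a full class, then $N_k(n)\ge4^{k-1}$ for every $k$. By Proposition \ref{prop:first}, such $n$ have upper density $O(C_{B'}2^{-k})$ for every $k$, and hence have density $0$.

Next apply Theorem \ref{thm:moments} with $m=1$. Outside a subset of $\mathscr N$ of upper density $O(2^{-B})$, every $\phi\in\Sel^2E^d$ is regular and satisfies $\Tam_{R(\phi)}(n)\ge2^{-B}$. The implied constant does not depend on $B$ or $B'$.

Take any remaining $n$. For each $\phi\in V$, the module $R(\phi)$ is zero or a line $R$ with $\Tam_R(n)\ge2^{-B}$. At most two lines satisfy this inequality. Indeed, if there are three stable lines, then $E[2]$ is rational. By \eqref{eq:Tam}, the inequality then forces $(E/R)[2]$ to be rational, so $R$ is one of the two eigenlines of $\delta_{\mathbf c}$.

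For each line $R$, the classes with $R(\phi)\subseteq R$ form a subspace of $V$. Since $V$ is not a union of two proper subspaces, and by Lemma \ref{lem:kill} contains a class with $R(\phi)\ne0$, one of these lines contains $R(\phi)$ for all $\phi\in V$. Put $E_0=E/R$ for this line. By Lemma \ref{lem:kill}, the isogeny $E\to E_0$ kills $(\Div E^d)[2]$. Finally,
\[
\Delta_{E_0}(d)=\Delta_E(d)-\log_2\Tam_R(n)\le\Delta_E(d)+B .
\]
This proves Theorem \ref{thm:pre}. \qed

\end{document}
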